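\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm B}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\DeclareMathOperator{\Cdim}{Cdim}
\DeclareMathOperator{\GCdim}{GCdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Dimension reduction in the Heisenberg group]
{Dimension reduction by quasiconformal maps of the Heisenberg group}
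\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30L10; Secondary 28A78, 30C65, 53C17}

\keywords{Heisenberg group, quasiconformal map, conformal dimension,
Hausdorff dimension, contact flow, random translation}


\begin{document}

\begin{abstract}
The global conformal dimension of a subset of the Heisenberg group measures how far its Hausdorff dimension can be lowered by quasiconformal maps of the group. We prove that it never lies strictly between $0$ and $1$. This was known in Euclidean spaces by a theorem of Kovalev, and for Assouad dimension in the Heisenberg group by a theorem of Tyson. The result holds for packing and upper box dimensions as well, with a polynomial bound on the dilatation. The maps are composed of contact flows whose potentials are averages of random translates of one piecewise affine function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

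Let $\Hn$, $n\ge1$, be the Heisenberg group with its Carnot--Carath\'eodory metric $d$. The \emph{global conformal dimension} of a nonempty set $E\subset\Hn$ is
\begin{equation}\label{eq-GC}
\GCdim E=\inf\{\dimH F(E)\colon F\colon\Hn\to\Hn\text{ is quasiconformal}\},
\end{equation}
where $\dimH$ denotes Hausdorff dimension with respect to $d$. If quasisymmetric maps of $E$ into arbitrary metric spaces are allowed, the infimum is the conformal dimension $\Cdim E$; see~\cite{MackayTyson,TysonSurvey}. Quasiconformal maps of $\Hn$ are quasisymmetric, so
\begin{equation}\label{eq-basic}
\Cdim E\le\GCdim E\le\dimH E.
\end{equation}

Tyson~\cite{Tyson00} conjectured that conformal dimension takes no values in $(0,1)$. Kovalev~\cite{Kovalev06} proved this, together with the same statement for the Euclidean counterpart of~\eqref{eq-GC}. In the Heisenberg group, Tyson~\cite{Tyson08} established such a gap in 2008 with Assouad dimension in place of Hausdorff dimension. As far as we know, the problem for Hausdorff dimension has been open since then. We solve it here, for all $n$ and without any regularity assumption on the set.

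We write $\dimB$ for upper box dimension. The packing dimension $\dimP E$ is the infimum of $\sup_m\dimB E_m$ over the countable covers of $E$ by bounded sets $E_m$.

\begin{theorem}\label{thm-gap}
Let $E\subset\Hn$ be a set with $\dimH E<1$. For every $\eps>0$ there is a quasiconformal map $F\colon\Hn\to\Hn$ with $\dimH F(E)<\eps$. Consequently, $\GCdim$ takes no values in $(0,1)$. The same assertions hold for packing dimension and, if $E$ is bounded, for upper box dimension.
\end{theorem}

All three cases come from one estimate for sequences of balls, which also controls the dilatation.

\begin{theorem}\label{thm-balls}
For every $K>1$ there is $A=A(n,K)>1$ with the following property. Let $0<s<1$ and define $q\in(0,s)$ by
\begin{equation}\label{eq-exponent}
\frac1q-1=A\Bigl(\frac1s-1\Bigr).
\end{equation}
If $B_i\subset\Hn$ are balls whose radii satisfy $\sum_ir_i^s<\infty$, then there is a $K$-quasiconformal map $F\colon\Hn\to\Hn$ such that $\sum_i(\diam F(B_i))^q<\infty$. For $K\ge2$ one can take $A=K^\alpha$, where $\alpha>0$ depends only on $n$.
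\end{theorem}

Thus a dimension in $(0,1)$ can be strictly lowered by maps with dilatation arbitrarily close to $1$, and the dilatation needed to go from $s$ to $\eps$ grows at most polynomially in $1/\eps$ and $1/(1-s)$. The threshold $1$ is sharp: a horizontal segment has dimension $1$, and no homeomorphism makes it smaller.

The first quasiconformal maps of the Heisenberg group that change Hausdorff dimension are due to Balogh~\cite{Balogh}. They act on specially constructed Cantor sets, as in the Euclidean examples of Gehring and V\"ais\"al\"a~\cite{GehringVaisala}. Tyson's theorem concerns sets of Assouad dimension less than $1$, which are uniformly disconnected. In both situations the set splits at every scale into well separated clusters, and the distortion can be confined to the empty space between them. A set of Hausdorff dimension less than $1$ may be dense, and even a compact one may have Assouad dimension $2n+2$.

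The theorem of~\cite{Kovalev06} does apply to such sets, and shows that the left side of~\eqref{eq-basic} vanishes. However, the maps it provides are self-maps of a Banach space containing $\Hn$, and they need not preserve the group. A quasiconformal map of $\Hn$ has to respect the contact structure, and constraints of this type can rule out dimension reduction altogether; see Remark~\ref{rem-rank-one}.

Our method comes from Kovalev's recent work on H\"older dimension~\cite{Kovalev26}. There a fixed singular function is translated at random. The expected length of the image of an interval is unchanged, its fractional moments drop, and summation over a cover compresses an arbitrary set. We use random translation twice. First, a random translate of the creases of a piecewise affine function is likely to miss a set of small one-dimensional content. The average of the translates that miss the set is the potential of a contact flow, and this flow has bounded distortion and is conformal near the set (Section~\ref{sec-potential}). Second, a randomly translated contactomorphism preserves volume in the mean, so a fractional moment of its Jacobian drops. Where the map is conformal, this moment is the expected stretching of lengths (Section~\ref{sec-contraction}). In Section~\ref{sec-dimension} we compose many such maps so that the contractions multiply and the distortions do not.

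The description of quasiconformal flows by potentials is due to Kor\'anyi and Reimann~\cite{KR}. Such flows were used to move separated pieces by similarities in~\cite{Balogh,Tyson08}. Nesting maps so that each is conformal on the support of the next goes back at least to~\cite{GehringVaisala}.

We do not know whether Theorem~\ref{thm-gap} remains true under the weaker assumption that the \emph{Euclidean} Hausdorff dimension of $E$ is less than $1$.

\section{A random singular potential}\label{sec-potential}

We identify $\Hn$ with $\R^{2n+1}$, with coordinates $(x_1,\dots,x_{2n},t)$. In a product of two points the first $2n$ coordinates are added, and the last coordinate is $t+t'+\frac12\sum_{j=1}^n(x_jx'_{n+j}-x_{n+j}x'_j)$. The left-invariant fields
\[
X_j=\partial_j-\tfrac12x_{n+j}\partial_t,\qquad
X_{n+j}=\partial_{n+j}+\tfrac12x_j\partial_t\qquad(1\le j\le n)
\]
satisfy $[X_j,X_{n+j}]=\partial_t$ and span the kernel of
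$\theta=dt-\frac12\sum_{j=1}^n(x_j\,dx_{n+j}-x_{n+j}\,dx_j)$.
Declaring them orthonormal defines the length metric $d$. Balls $B(x,r)$ are open, and balls and diameters refer to $d$ unless stated otherwise. The dilation $\delta_r$ multiplies each $x_j$ by $r$ and $t$ by $r^2$. It scales $d$ by $r$ and Lebesgue measure by $r^Q$, where $Q=2n+2$. Lebesgue measure is invariant under left and right translations and under $x\mapsto x^{-1}$.

A \emph{contactomorphism} is a smooth diffeomorphism $f$ of $\Hn$ with $f^*\theta=\lambda_f^2\,\theta$ for a positive function $\lambda_f$. Its Jacobian is $\lambda_f^Q$. Let $D_Hf$ be the matrix of its differential on $\ker\theta$ in the frame $X_1,\dots,X_{2n}$. Then $f$ is $L$-bi-Lipschitz if and only if the singular values of $D_Hf$ lie in $[1/L,L]$ everywhere. We say that $f$ is \emph{supported} in an open set if it is the identity outside a compact subset of that set.

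By a \emph{homothety} we mean a contactomorphism that is an affine map of $\R^{2n+1}$ and has $D_Hf=\lambda I$ for a constant $\lambda>0$. Such a map has $\lambda_f=\lambda$ and multiplies all distances by $\lambda$. Homotheties form a group containing the left translations and the dilations. A map is \emph{locally homothetic} on a set if it agrees with a homothety in a neighborhood of each point of the set. On a connected open set such a map agrees with a single homothety, because homotheties are affine.

Following~\cite{KR}, we associate to a smooth function $p$ the vector field
\[
V_p=p\,\partial_t+\sum_{l=1}^{2n}v_lX_l,\qquad v_j=X_{n+j}p,\quad v_{n+j}=-X_jp\quad(1\le j\le n).
\]
Direct computation gives $\mathcal L_{V_p}\theta=(\partial_tp)\theta$ and $[V_p,X_m]=-\sum_l(X_mv_l)X_l$. If $V_p$ is complete, its flow $f_\tau$ therefore consists of contactomorphisms, and
\begin{equation}\label{eq-flow}
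\frac{d}{d\tau}\log\lambda_{f_\tau}=\tfrac12(\partial_tp)\circ f_\tau,\qquad
\frac{d}{d\tau}D_Hf_\tau=(M_p\circ f_\tau)\,D_Hf_\tau,
\end{equation}
where $M_p=(X_mv_l)_{l,m}$. When $p$ is affine, $V_p$ is an affine vector field and $M_p=\frac12(\partial_tp)I$. Hence an affine potential generates a flow of homotheties.

Our singular function is the tent $h(x)=\max\{0,1-\|x\|_\infty\}$ on $\R^{2n+1}$. Its distributional Hessian is a finite measure carried by a finite union $\Sigma$ of affine hyperplanes. Fix a smooth probability density $\psi$ vanishing outside $[-1,1]^{2n+1}$, let $T$ be a random vector with this density, and put
\[
P(x)=\EE\,h(x-T)=(h*\psi)(x).
\]
This is a nonzero smooth function that vanishes outside the cube $D=[-2,2]^{2n+1}$. In this formula and in the next lemma, translations, convolutions and $C^k$ norms are Euclidean. We write $\HH^1_\infty(S)$ for the infimum of $\sum_i\diam S_i$ over countable covers $\{S_i\}$ of $S$.

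\begin{lemma}\label{lem-potential}
There is $C=C(n)$ such that for every compact set $S\subset\Hn$ with $\HH^1_\infty(S)<\eta$ there is a smooth function $p$ that vanishes outside $D$, is affine in a neighborhood of each point of $S$, and satisfies
\begin{equation}\label{eq-potential}
\|p\|_{C^2}\le C,\qquad \|p-P\|_{C^1}\le C\eta.
\end{equation}
\end{lemma}

\begin{proof}
Since $p$ will vanish near every point outside $D$, we may assume $S\subset D$. Call $z\in[-1,1]^{2n+1}$ \emph{bad} if $\Sigma+z$ meets $S$. The bad vectors form a compact set. The translate of a fixed hyperplane by $z$ meets a given set of Euclidean diameter $r$ only when $z$ lies in a slab of width $r$. On $D$ the Euclidean distance is at most a constant multiple of $d$. Summing over a cover of $S$ and over the hyperplanes in $\Sigma$, we find that the bad set has measure at most $C_0\eta$, with $C_0=C_0(n)$.

Choose a smooth function $\chi$ with values in $[0,1]$ that vanishes near the bad set and equals $1$ outside a set of measure $2C_0\eta$. Let $p=h*(\chi\psi)$. The Hessian of $p$ is the convolution of the Hessian of $h$ with $\chi\psi$. It is bounded independently of $S$ because $0\le\chi\psi\le\psi$, and it vanishes outside the closed set $\Sigma+\supp(\chi\psi)$, which misses $S$. Since $h$ is bounded and Lipschitz, $\|p\|_{C^1}$ is bounded, and $\|p-P\|_{C^1}$ is at most a constant times $\|(1-\chi)\psi\|_{L^1}$. This proves~\eqref{eq-potential}.
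\end{proof}

The flow of $V_p$ soon carries $S$ out of the region where $p$ is affine. We therefore keep choosing new potentials as the set moves. This costs nothing, since the bounds~\eqref{eq-potential} are the same for each of them.

\begin{lemma}\label{lem-homothetic}
For every $L>1$ there is a contactomorphism $g$, supported in $B(0,1)$, such that
\begin{equation}\label{eq-gain}
b:=\int_{\Hn}(1-\lambda_g)\,dx>0
\end{equation}
and the following holds. For every $\eps>0$ there is $\eta>0$ such that each compact set $S$ with $\HH^1_\infty(S)<\eta$ admits an $L$-bi-Lipschitz contactomorphism $f$ that is supported in $B(0,1)$, is locally homothetic on $S$, and satisfies $|\lambda_f-\lambda_g|\le\eps$ everywhere.
\end{lemma}

\begin{proof}
We construct maps that are the identity outside $D$. Conjugation by a fixed dilation then places their supports in $B(0,1)$.

By~\eqref{eq-potential}, all potentials from Lemma~\ref{lem-potential} satisfy $\|M_p\|\le a$ for some $a=a(n)$. Let $g_\tau$ be the flow of $V_P$. The function $\partial_tP$ is not identically zero, so by~\eqref{eq-flow} we can fix $\tau_0>0$ such that $e^{a\tau_0}\le L$ and $g=g_{\tau_0}$ has $\lambda_g\not\equiv1$. As $g$ is a compactly supported diffeomorphism, $\int(\lambda_g^Q-1)\,dx=0$. The inequality $\lambda-1\le(\lambda^Q-1)/Q$, which is strict for positive $\lambda\ne1$, gives~\eqref{eq-gain}.

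Let $S$ be compact with $\HH^1_\infty(S)<\eta$. For some $\sigma>0$ the closed $2\sigma$-neighborhood $S'$ of $S$ also has $\HH^1_\infty(S')<\eta$. The fields $V_p$ arising from Lemma~\ref{lem-potential} are uniformly bounded and vanish outside $D$, and $d$ is uniformly continuous on $D\times D$ in the Euclidean sense. Hence we can divide $[0,\tau_0]$ into finitely many intervals so short that, during any one of them, the flow of any such field moves each point by less than $\sigma/L$.

We define $f_\tau$ on these intervals in turn, starting from the identity. Suppose that $[\tau',\tau'']$ is the next interval and that $f_{\tau'}$ is $e^{a\tau'}$-bi-Lipschitz. Then $\HH^1_\infty(f_{\tau'}(S'))<L\eta$. Let $p$ be the potential that Lemma~\ref{lem-potential} assigns to $f_{\tau'}(S')$, and continue $f_\tau$ along the flow of $V_p$ until time $\tau''$. By~\eqref{eq-flow}, $f_\tau$ is $e^{a\tau}$-bi-Lipschitz on this interval too. If $x\in S$, then $f_{\tau'}(S')$ contains $B(f_{\tau'}(x),\sigma/L)$. The function $p$ is affine on this connected open set, and the trajectory of $f_{\tau'}(x)$ stays in it up to and including time $\tau''$. So do all nearby trajectories, and therefore $f_{\tau''}\circ f_{\tau'}^{-1}$ is a homothety near $f_{\tau'}(x)$. It follows that $f=f_{\tau_0}$ is $L$-bi-Lipschitz and locally homothetic on $S$.

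For each potential used above, $V_p-V_P$ and $\partial_tp-\partial_tP$ are $O(\eta)$ in the uniform norm, with constants depending only on $n$ and $L$. The field $V_P$ is Lipschitz in the Euclidean metric, so Gr\"onwall's inequality shows that the Euclidean distance between $f_\tau(x)$ and $g_\tau(x)$ is $O(\eta)$ for all $x$ and all $\tau\le\tau_0$. Since $\partial_tP$ is also Lipschitz, integration of the first equation in~\eqref{eq-flow} gives $|\log\lambda_f-\log\lambda_g|=O(\eta)$. It remains to take $\eta$ small.
\end{proof}

\section{Whitney covers and contraction in the mean}\label{sec-contraction}

From now on a \emph{random contactomorphism} takes only finitely many values, so no questions of measurability arise. A property stated without an expectation is required of every value. Translating $g$ at random converts the integral inequality~\eqref{eq-gain} into an inequality at each point.

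\begin{lemma}\label{lem-ball}
For every $L>1$ and every integer $N\ge1$ there are $\kappa,\eta_0>0$ with the following property. If $S$ is compact and $\HH^1_\infty(S)<\eta_0$, then there is a random $L$-bi-Lipschitz contactomorphism $f$, supported in $B(0,3)$ and locally homothetic on $S$, such that
\begin{equation}\label{eq-ball}
\EE\lambda_f(x)\le1+\kappa\quad(x\in\Hn),\qquad
\EE\lambda_f(x)\le1-N\kappa\quad(x\in B(0,1)).
\end{equation}
\end{lemma}

\begin{proof}
Take $g$ and $b$ from Lemma~\ref{lem-homothetic}. Let $\zeta$ be a random point with density $w(z)=w_0\max\{0,2-d(0,z)\}$, where $w_0$ is the normalizing constant. For $0<r<1$ put $\phi_\zeta(u)=\zeta\cdot\delta_r(u)$. The equation $u=\phi_\zeta^{-1}(x)$ means that $\zeta=x\cdot\delta_r(u)^{-1}$, and this point is within distance $r$ of $x$ when $u\in B(0,1)$. Since $w$ is Lipschitz, a change of variables gives
\begin{equation}\label{eq-average}
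\begin{split}
\EE\,\lambda_g(\phi_\zeta^{-1}(x))-1
&=r^Q\int_{B(0,1)}(\lambda_g(u)-1)\,w\bigl(x\cdot\delta_r(u)^{-1}\bigr)\,du\\
&\le-b\,r^Qw(x)+C_1r^{Q+1},
\end{split}
\end{equation}
with $C_1$ independent of $x$ and $r$. Fix $r$ so small that $(N+1)(C_1+2)r\le bw_0$, and put $\kappa=(C_1+2)r^{Q+1}$.

The quantity $\lambda_g(\phi_\zeta^{-1}(x))$ is continuous in $(\zeta,x)$, and it equals $1$ if $\zeta\in B(0,2)$ and $x\notin B(0,3)$. We may thus replace $\zeta$ by a random point with finitely many values in $B(0,2)$, changing the left side of~\eqref{eq-average} by at most $r^{Q+1}$ for every $x$.

Let $\eta$ correspond to $\eps=r^{Q+1}$ in Lemma~\ref{lem-homothetic}, and let $\eta_0=r\eta$. For each value of $\zeta$, apply that lemma to $\phi_\zeta^{-1}(S)$ to obtain a map $f_\zeta$, and set $f=\phi_\zeta\circ f_\zeta\circ\phi_\zeta^{-1}$. This map is $L$-bi-Lipschitz, supported in $B(\zeta,r)\subset B(0,3)$, and locally homothetic on $S$. Moreover, $\lambda_f=\lambda_{f_\zeta}\circ\phi_\zeta^{-1}$, whence
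\[
\EE\lambda_f(x)\le1-b\,r^Qw(x)+\kappa.
\]
On $B(0,1)$ we have $b\,r^Qw\ge b\,r^Qw_0\ge(N+1)\kappa$, and~\eqref{eq-ball} follows.
\end{proof}

\begin{lemma}\label{lem-level}
For every $L>1$ there are $c,\eta\in(0,1)$, depending only on $n$ and $L$, with the following property. Let $\Omega\subset\Hn$ be a bounded open set, let $\rho(x)=d(x,\Hn\setminus\Omega)$, and let $Z\subset\Omega$ be finite. Suppose that $S$ is a closed set with
\begin{equation}\label{eq-sparse}
\HH^1_\infty\bigl(S\cap B(x,\rho(x))\bigr)\le\eta\,\rho(x)\qquad(x\in\Omega).
\end{equation}
Then there is a random $L$-bi-Lipschitz contactomorphism $f$ such that
\begin{itemize}
\item[(i)] $f$ is supported in a finite union of disjoint balls contained in $\Omega$, and $d(f(x),x)\le\rho(x)/2$ for all $x$;
\item[(ii)] $f$ is locally homothetic on $S$;
\item[(iii)] $\EE\lambda_f(z)\le1-c$ for every $z\in Z$.
\end{itemize}
\end{lemma}

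\begin{proof}
By the $5r$-covering lemma \cite[Theorem 1.2]{Heinonen} there are points $z_j\in Z$ such that, with $\ell_j=\rho(z_j)/20$, the balls $B(z_j,\ell_j)$ cover $Z$ and the balls $B(z_j,\ell_j/5)$ are disjoint. Let $W_j=B(z_j,3\ell_j)$. If $W_j$ meets $W_m$, then $20|\ell_j-\ell_m|\le3(\ell_j+\ell_m)$ because $\rho$ is $1$-Lipschitz, so $\ell_j$ and $\ell_m$ differ by a factor less than $2$. Comparison of volumes shows that each $W_j$ meets fewer than $N$ of the others, where $N=N(n)$. Color the balls with $N$ colors so that those of the same color are disjoint.

Take $\kappa$ and $\eta_0$ from Lemma~\ref{lem-ball} for this $N$, assuming as we may that $\eta_0<1$, and let $\eta=\eta_0/40$. By~\eqref{eq-sparse}, $\HH^1_\infty(S\cap\overline{W_j})<\eta_0\ell_j$. After conjugation by $u\mapsto z_j\cdot\delta_{\ell_j}(u)$, Lemma~\ref{lem-ball} gives a random map supported in $W_j$ and locally homothetic on $S$. Choose a color uniformly at random, independently of these maps. Let $f$ agree with them on the balls of that color and be the identity elsewhere.

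The bounds on $D_Hf$ show that $f$ is $L$-bi-Lipschitz, and (ii) is clear. A point $x\in W_j$ has $\rho(x)\ge17\ell_j$, and the map supported in $W_j$ moves it by at most $6\ell_j$. This gives~(i). For $z\in Z$, the conditional expectation of $\lambda_f(z)$ is at most $1+\kappa$ for every color, and at most $1-N\kappa$ for at least one color. Hence (iii) holds with $c=\kappa/N$.
\end{proof}

\section{Sets of dimension less than one}\label{sec-dimension}

A homeomorphism $F$ of $\Hn$ is \emph{quasiconformal} if
\[
H_F(x)=\limsup_{r\to0}\frac{\max_{d(x,y)=r}d(F(x),F(y))}{\min_{d(x,y)=r}d(F(x),F(y))}
\]
is bounded on $\Hn$. It is \emph{$K$-quasiconformal} if in addition $H_F\le K$ almost everywhere. For a contactomorphism, $H_F$ is the ratio of the largest and smallest singular values of $D_HF$. We need the following standard facts from the theory of Kor\'anyi and Reimann~\cite{KR}; for quasisymmetry see also~\cite{HK}.

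\begin{theorem}\label{thm-KR}
\leavevmode
\begin{itemize}
\item[(a)] A $K$-quasiconformal map of $\Hn$ is quasisymmetric, with a control function depending only on $n$ and $K$.
\item[(b)] The composition of a $K_1$-quasiconformal map and a $K_2$-quasiconformal map is $K_1K_2$-quasiconformal.
\item[(c)] If $K$-quasiconformal maps of $\Hn$ converge locally uniformly to a homeomorphism, then the limit is $K$-quasiconformal.
\end{itemize}
\end{theorem}

Lemma~\ref{lem-level} will be applied to the level sets of a fractional maximal function. Let $\mu$ be a measure with finite support and total mass at most $1$, and let $\Lambda\ge80$. For integers $k\ge0$ put
\begin{equation}\label{eq-levels}
\Omega_k=\bigcup\bigl\{B(z,r)\colon\mu(B(z,r))>\Lambda^kr\bigr\},\qquad
\rho_k(x)=d(x,\Hn\setminus\Omega_k).
\end{equation}
The sets $\Omega_k$ are bounded and open, decrease with $k$, and contain the support of $\mu$. The next lemma is a form of the usual weak type estimate.

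\begin{lemma}\label{lem-maximal}
We have $\rho_k\le10\Lambda^{-k}$ and $\rho_{k+1}\le\rho_k/4$ everywhere, and
\begin{equation}\label{eq-maximal}
\HH^1_\infty\bigl(\overline{\Omega_{k+1}}\cap B(x,\rho_k(x))\bigr)\le\frac{20}{\Lambda}\,\rho_k(x)\qquad(x\in\Omega_k).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\Omega_k$ and write $\rho=\rho_k(x)$. If $R>\rho$, then $B(x,R)\not\subset\Omega_k$, so $\mu(B(x,R))\le\Lambda^kR$. Consider the balls $B(z,r)$ that meet $B(x,\rho)$ and satisfy $\mu(B(z,r))>\Lambda^{k+1}r$. Such a ball lies in $B(x,\rho+2r)$, which forces $\Lambda r<\rho+2r$. Hence $r<\rho/2$, and the ball lies in $B(x,2\rho)$. Select a disjoint subfamily whose fivefold enlargements cover the union of all these balls. The subfamily is finite, since each member contains an atom of $\mu$, and the sum of its radii is at most
\[
\Lambda^{-k-1}\mu(B(x,2\rho))\le2\rho/\Lambda.
\]
The closures of the enlargements cover $\overline{\Omega_{k+1}}\cap B(x,\rho)$, which proves~\eqref{eq-maximal}. The same selection, applied to all balls in~\eqref{eq-levels}, gives $\HH^1_\infty(\Omega_k)\le10\Lambda^{-k}$.

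A ball of radius $r$ is connected and has diameter at least $r$, so its content is at least $r$. Applying this to $B(x,\rho)\subset\Omega_k$ and to $B(x,\rho_{k+1}(x))\subset\Omega_{k+1}\cap B(x,\rho)$ gives the two pointwise bounds on $\Omega_k$. Outside $\Omega_k$ both functions vanish.
\end{proof}

\begin{proposition}\label{prop-finite}
For every $K>1$ there are $\gamma,C>0$, depending only on $n$ and $K$, with the following property. Let $0<s<1$, and let $B_i=B(z_i,r_i)$ be finitely many balls with $\sum_ir_i^s<1$. Then there is a random $K$-quasiconformal contactomorphism $F$ such that $d(F(x),x)\le10$ for all $x$ and
\begin{equation}\label{eq-expected}
\EE\,\diam F(B_i)\le C\,r_i^{1+\gamma(1-s)}\qquad\text{for every }i.
\end{equation}
\end{proposition}

\begin{proof}
Let $c$ and $\eta$ be given by Lemma~\ref{lem-level} for $L=\sqrt K$. Put $\Lambda=\max\{80,20/\eta\}$ and define $\gamma>0$ by $1-c=\Lambda^{-\gamma}$. Form the sets~\eqref{eq-levels} for the measure $\mu$ obtained by placing the mass $r_i^s$ at $z_i$ for each $i$.

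Since $r_i<1$, we have $\mu(B_i)\ge r_i^s>r_i$, so $B_i\subset\Omega_0$. Let $m_i$ be the largest $k$ with $B_i\subset\Omega_k$. It is finite by Lemma~\ref{lem-maximal}. As $B_i\not\subset\Omega_{m_i+1}$, we have $r_i^s\le\Lambda^{m_i+1}r_i$, and hence
\begin{equation}\label{eq-depth}
(1-c)^{m_i}\le\Lambda^\gamma r_i^{\gamma(1-s)}.
\end{equation}
Let $M=\max_im_i$. For $0\le k\le M$ apply Lemma~\ref{lem-level} with $\Omega=\Omega_k$, $S=\overline{\Omega_{k+1}}$ and $Z=\{z_i\}$, as~\eqref{eq-maximal} permits. Take the resulting maps $f_0,\dots,f_M$ to be independent, and define
\[
G_k=f_k\circ f_{k+1}\circ\dots\circ f_M,\qquad G_{M+1}=\mathrm{id},\qquad F=G_0.
\]
Each factor of $G_k$ is supported in disjoint balls contained in $\Omega_k$. Therefore $G_k$ is supported in $\Omega_k$ and maps each component of $\Omega_k$ onto itself. We also have
\begin{equation}\label{eq-displacement}
d(G_k(x),x)\le\rho_k(x).
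\end{equation}
Indeed, if this holds for $k+1$, then $y=G_{k+1}(x)$ is within $\rho_k(x)/4$ of $x$, and $f_k$ moves $y$ by at most $\rho_k(y)/2\le5\rho_k(x)/8$. In particular, $F$ moves no point by more than $10$.

Next we bound the dilatation. Near a point outside $\Omega_0$ the map $F$ is the identity. For $x\in\Omega_0$, let $k\le M$ be the largest index with $x\in\Omega_k$. Then $G_{k+1}$ is the identity near $x$. For $l<k$ the point $G_{l+1}(x)$ lies in $\Omega_{l+1}$, where $f_l$ is locally homothetic. By the chain rule, $D_HF(x)$ is a positive multiple of $D_Hf_k(x)$. Thus $H_F(x)\le L^2=K$.

Finally, fix $i$ and write $m=m_i$. The ball $B_i$ meets the complement of $\Omega_{m+1}$, so $\rho_{m+1}\le2r_i$ on $B_i$. By~\eqref{eq-displacement}, $\diam G_{m+1}(B_i)\le6r_i$, and consequently $\diam G_m(B_i)\le6Lr_i$. For $k<m$, the set $G_{k+1}(B_i)$ lies in the component of $\Omega_{k+1}$ that contains $B_i$. On this component $f_k$ is a single homothety, whose ratio is $\lambda_{f_k}(z_i)$. It follows that
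\[
\diam F(B_i)\le6Lr_i\prod_{k=0}^{m-1}\lambda_{f_k}(z_i).
\]
The factors are independent and have expectation at most $1-c$. Together with~\eqref{eq-depth}, this proves~\eqref{eq-expected} with $C=6L\Lambda^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-balls}]
Take $\gamma$ and $C$ from Proposition~\ref{prop-finite} and let $A=1+\gamma$. Then~\eqref{eq-exponent} says that $q(1+\gamma(1-s))=s$. Omitting finitely many balls does not affect the conclusion, so we may assume $\sum_ir_i^s<1$. Apply the proposition to $B_1,\dots,B_m$. Since $q<1$, Jensen's inequality and~\eqref{eq-expected} give
\[
\EE\sum_{i\le m}(\diam F(B_i))^q\le C^q\sum_{i\le m}r_i^s\le C^q.
\]
Let $F_m$ be a value of the random map for which the sum on the left is at most $C^q$.

By Theorem~\ref{thm-KR}(a), the maps $F_m$ and their inverses are uniformly quasisymmetric. They move points by at most $10$, so they are uniformly bounded and equicontinuous on bounded sets. A subsequence therefore converges locally uniformly to a homeomorphism $F$, which is $K$-quasiconformal by Theorem~\ref{thm-KR}(c). Passing to the limit in each finite sum gives $\sum_i(\diam F(B_i))^q\le C^q$.

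For the last assertion, let $A_2$ be the constant just obtained for $K=2$. The set $F(B_i)$ lies in a ball of radius $2\diam F(B_i)$, so the result can be applied again with $q$ in place of $s$. If $K\ge2$, we apply it $j=\lfloor\log_2K\rfloor$ times, each time with dilatation $2$. The composition is $K$-quasiconformal by Theorem~\ref{thm-KR}(b), and it multiplies $1/s-1$ by $A_2^j\ge K^\alpha$, where $\alpha=\frac12\log_2A_2$. Decreasing $A$ increases $q$ and preserves the convergence of the series, so $A=K^\alpha$ is allowed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
Choose $s<1$ greater than the dimension of $E$ under consideration, and then $K\ge2$ so large that~\eqref{eq-exponent} with $A=K^\alpha$ gives $q<\eps$.

Suppose that $\dimH E<s$. For each $m\ge1$ cover $E$ by balls $B_{m,i}$ with $\sum_ir_{m,i}^s<2^{-m}$, and apply Theorem~\ref{thm-balls} to all these balls together. Then $\sum_i(\diam F(B_{m,i}))^q\to0$ as $m\to\infty$, and so $\HH^q(F(E))=0$.

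Suppose that $E$ is bounded and $\dimB E<s$. Let $\mathcal B_j$ be a cover of $E$ by the least possible number of balls of radius $2^{-j}$. The series $\sum_{j\ge0}2^{-js}\#\mathcal B_j$ converges. Fix any $j_0\ge0$, and let $F$ be a quasiconformal map with
\begin{equation}\label{eq-box-sum}
R:=\sum_{j\ge j_0}\sum_{B\in\mathcal B_j}(\diam F(B))^q<\infty,
\end{equation}
as provided by Theorem~\ref{thm-balls}. By quasisymmetry there is $\beta>0$ such that $\diam F(B)\ge\beta\diam F(B')$ whenever $B\in\mathcal B_{j+1}$ meets $B'\in\mathcal B_j$; see \cite[Proposition 10.8]{Heinonen}. Let $\sigma>0$ be smaller than $\diam F(B)$ for all $B\in\mathcal B_{j_0}$. Given $x\in E$, choose for each $j\ge j_0$ a ball of $\mathcal B_j$ containing $x$, and keep the first one whose image has diameter at most $\sigma$. That diameter exceeds $\beta\sigma$, so at most $R(\beta\sigma)^{-q}$ different balls are kept. Their images cover $F(E)$. Thus~\eqref{eq-box-sum} implies $\dimB F(E)\le q$.

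If $\dimP E<s$, cover $E$ by bounded sets $E_m$ with $\dimB E_m<s$. For each $m$ take the covers of $E_m$ described above, with $j_0$ so large that the $s$th powers of all their radii sum to less than $2^{-m}$. Theorem~\ref{thm-balls} gives one map $F$ that satisfies~\eqref{eq-box-sum} for every $E_m$. Hence $\dimP F(E)\le q$.

Finally, if $\GCdim E<1$, then some quasiconformal image of $E$ has Hausdorff dimension less than $1$. Applying the first part to that image and composing the maps gives $\GCdim E=0$. The argument for the other two dimensions is the same.
\end{proof}

\begin{remark}\label{rem-rank-one}
The boundary of complex hyperbolic space of complex dimension $n+1$ is the conformal one-point compactification of $\Hn$. A set of dimension less than $1$ omits a point, so Theorem~\ref{thm-gap} holds on this boundary too. For real hyperbolic spaces the gap in global conformal dimension follows from~\cite{Kovalev06}. For quaternionic hyperbolic spaces of quaternionic dimension at least $2$ and for the Cayley plane, Pansu~\cite{Pansu} showed that every quasiconformal self-map of the boundary is induced by an isometry. These maps preserve Hausdorff dimension, so there is no gap. The complex case was therefore the remaining one among the rank one symmetric spaces of noncompact type.
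\end{remark}

\section{AI use disclosure}

The arguments and the text of this paper were produced by Claude (Anthropic). They have not yet been checked by a human referee.

\begin{thebibliography}{10}

\bibitem{Balogh}
Zolt\'an~M. Balogh.
\newblock Hausdorff dimension distribution of quasiconformal mappings on the {H}eisenberg group.
\newblock {\em J. Anal. Math.}, 83:289--312, 2001.

\bibitem{GehringVaisala}
Frederick~W. Gehring and Jussi V\"ais\"al\"a.
\newblock Hausdorff dimension and quasiconformal mappings.
\newblock {\em J. London Math. Soc. (2)}, 6:504--512, 1973.

\bibitem{Heinonen}
Juha Heinonen.
\newblock {\em Lectures on analysis on metric spaces}.
\newblock Universitext. Springer-Verlag, New York, 2001.

\bibitem{HK}
Juha Heinonen and Pekka Koskela.
\newblock Definitions of quasiconformality.
\newblock {\em Invent. Math.}, 120(1):61--79, 1995.

\bibitem{KR}
Adam Kor\'anyi and Hans~Martin Reimann.
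\newblock Foundations for the theory of quasiconformal mappings on the {H}eisenberg group.
\newblock {\em Adv. Math.}, 111(1):1--87, 1995.

\bibitem{Kovalev06}
Leonid~V. Kovalev.
\newblock Conformal dimension does not assume values between zero and one.
\newblock {\em Duke Math. J.}, 134(1):1--13, 2006.

\bibitem{Kovalev26}
Leonid~V. Kovalev.
\newblock Dimension reduction by bi-{H}\"older maps.
\newblock arXiv preprint, November 2026.

\bibitem{MackayTyson}
John~M. Mackay and Jeremy~T. Tyson.
\newblock {\em Conformal dimension: theory and application}, volume~54 of {\em University Lecture Series}.
\newblock American Mathematical Society, Providence, RI, 2010.

\bibitem{Pansu}
Pierre Pansu.
\newblock M\'etriques de {C}arnot-{C}arath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un.
\newblock {\em Ann. of Math. (2)}, 129(1):1--60, 1989.

\bibitem{Tyson00}
Jeremy~T. Tyson.
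\newblock Sets of minimal {H}ausdorff dimension for quasiconformal maps.
\newblock {\em Proc. Amer. Math. Soc.}, 128(11):3361--3367, 2000.

\bibitem{Tyson08}
Jeremy~T. Tyson.
\newblock Global conformal {A}ssouad dimension in the {H}eisenberg group.
\newblock {\em Conform. Geom. Dyn.}, 12:32--57, 2008.

\bibitem{TysonSurvey}
Jeremy~T. Tyson.
\newblock Quasiconformal and {S}obolev distortion of dimension.
\newblock arXiv:2603.11217, 2026.

\end{thebibliography}

\end{document}
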